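\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\w{\widetilde}
\def\vv{{\underline{v}}}
\def\nn{{\underline{n}}}
\def\ut{{\underline{t}}}
\def\TT{{\underline{T}}}
\def\1{\underline{1}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cS{{\cal S}}
\def\cO{{\cal O}}
\def\D{{\cal D}}
\def\Eb{\overset{\bullet}{E}}
\def\Ec{\overset{\circ}{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}
\newenvironment{mainproof}
{\noindent{\bf Proof of Theorem 1\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Poincar\'e series of rational surface singularities
and polynomials on the exceptional divisor\footnote{Math. Subject
Class. 14J17, 32S25. Keywords: Poincar\'e series, divisorial
filtrations, rational singularities, abelian covers.}}
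\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

In \cite{uac}, Campillo, Delgado and Gusein-Zade found a product
formula for the equivariant Poincar\'e series of a divisorial
filtration on the universal abelian cover of a rational surface
singularity. Their proof relies on \cite{inv, mmj}, where an integral
with respect to the Euler characteristic over a space of functions is
reduced, after additional blow-ups, to one over a space of divisors.
N\'emethi gave a cohomological proof in \cite{N08} and extended the
formula to splice quotients in \cite{N12}. The proof closest to ours is
the one by his subspace arrangements \cite{N18}, as presented in
\cite[Section~2]{NN}. There a vanishing theorem moves the problem to
the reduced exceptional divisor. The dimensions of the resulting spaces
of sections are found by a Laufer type algorithm and the Riemann--Roch
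formula, and are then summed by a combinatorial identity from
\cite{N08}.

Here we give an elementary proof. We keep three ideas from these
papers: the functions $f_\sigma$ of \cite{uac}, the restriction to the
reduced exceptional divisor of \cite{N18}, and the removal of an end of
the graph, by which the identity of \cite{N08} is proved. There are two
simplifications. Functions are extended from the exceptional divisor by
an explicit formula, so no vanishing theorem is needed
(Lemma~\ref{restr}). The dimensions just mentioned are never computed:
the recursion for their alternating sum comes from dividing a
polynomial by a linear factor (Lemma~\ref{tree}). No integration with
respect to the Euler characteristic is used either.

Let $\pi:(X,\D)\to(\cS,0)$ be any resolution of a rational surface
singularity whose exceptional divisor
$\D=\bigcup_{\sigma\in\Gamma}E_\sigma$ has normal crossings. We regard
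$X$ as a germ along $\D$. Put
$(m_{\sigma\delta})=-(E_\sigma\circ E_\delta)^{-1}$ and
$d=\det(-(E_\sigma\circ E_\delta))$, and denote by $\Eb_\sigma$ the
complement in $E_\sigma$ of the other components. We use the following
classical facts \cite{artin, lipman, mumford}. The curve $\D$ is a tree
of projective lines. The numbers $d\,m_{\sigma\delta}$ are positive
integers. The group $G=H_1(\cS\setminus\{0\})$ has order $d$ and is
generated by the classes $g_\sigma$ of small positive loops around the
components $E_\sigma$. Finally, one has the Artin criterion: {\em a
divisor on $X$ which has zero intersection number with every $E_\sigma$
is the divisor of a meromorphic function}. (Indeed, rationality means
that $H^1(X,\cO_X)=0$, so the exponential sequence embeds
${\rm Pic}\,X$ in $H^2(X,\Z)=\Z^\Gamma$.)

Let $p:(\w\cS,0)\to(\cS,0)$ be the universal abelian cover. Thus
$\w\cS$ is normal, and over $\cS\setminus\{0\}=X\setminus\D$ the map
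$p$ is the unramified covering with the group $G$. Let $\w X$ be the
normalization of $X\times_{\cS}\w\cS$ and let $d_\sigma$ be the order
of $g_\sigma$. Take coordinates $(x,y)$ at a point of $\Eb_\sigma$ with
$E_\sigma=\{x=0\}$. Near any preimage of this point, $\w X$ has
coordinates $(u,y)$ with $x=u^{d_\sigma}$, and $g_\sigma$ multiplies
$u$ by $\exp(2\pi\sqrt{-1}/d_\sigma)$.

For a character $\alpha:G\to\C^*$, let $\cO^\alpha$ be the space of
germs $f\in\cO_{\w\cS,0}$ such that $f\circ g^{-1}=\alpha(g)f$ for all
$g\in G$. Such germs are called equivariant. An equivariant germ $f$
has the same order $\w v_\sigma(f)$ along all components of the
preimage of $E_\sigma$ in $\w X$. These orders determine its character:
the lowest term of $f$ in $u$ shows that, for $f\ne0$,
\begin{equation}\label{char}
\alpha(g_\sigma)=\exp\left(-2\pi\sqrt{-1}\;\w v_\sigma(f)/d_\sigma\right).
\end{equation}

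Fix some components $E_1,\ldots,E_s$, $s\ge1$. For $\vv\in\Z^s$ put
$$
J^\alpha(\vv)=\{f\in\cO^\alpha:\ \w v_i(f)\ge v_i,\ i=1,\ldots,s\},
\qquad h^\alpha(\vv)=\dim\cO^\alpha/J^\alpha(\vv).
$$
This dimension is finite, since the valuations are positive on the
maximal ideal. Let $\1_I$ be the characteristic vector of a set $I$ of
indices, $\1_i=\1_{\{i\}}$, $\1=(1,\ldots,1)$. The equivariant
Poincar\'e series is
\begin{equation}\label{def}
P^G(\ut)=\sum_{\alpha,\,\vv}c^\alpha(\vv)\,\alpha\,\ut^{\vv},\qquad
c^\alpha(\vv)=-\sum_{I\subset\{1,\ldots,s\}}(-1)^{|I|}\,
h^\alpha(\vv+\1_I).
\end{equation}
This is the definition of \cite{mmj} written out coefficientwise: there
the $\alpha$-part of $P^G$ is the quotient of
$\prod_i(t_i-1)\cdot\sum_{\vv\in\Z^s}
(h^\alpha(\vv+\1)-h^\alpha(\vv))\,\ut^{\vv}$ by $t_1\cdots t_s-1$.

Let $\alpha_\sigma$ be the character with
$\alpha_\sigma(g_\delta)=\exp(-2\pi\sqrt{-1}\,m_{\sigma\delta})$ for
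all $\delta\in\Gamma$. (Its existence is also shown in
Lemma~\ref{mono}.)

\begin{theorem}[\cite{uac}]\label{main}
For the filtration defined by $\w v_1,\ldots,\w v_s$ one has
\begin{equation}\label{formula}
P^G(t_1,\ldots,t_s)=\prod_{\sigma\in\Gamma}
\left(1-\alpha_\sigma\,t_1^{d_1m_{\sigma1}}\cdots
t_s^{d_sm_{\sigma s}}\right)^{-\chi(\Eb_\sigma)}.
\end{equation}
\end{theorem}

\begin{corollary}
Replacing every character by $1$ turns $P^G(\ut)$ into
$Q(t_1^{d_1},\ldots,t_s^{d_s})$, where
$Q(\ut)=\prod_\sigma(1-t_1^{m_{\sigma1}}\cdots
t_s^{m_{\sigma s}})^{-\chi(\Eb_\sigma)}$ is the fractional series of
\cite{inv}.
\end{corollary}

\begin{mainproof}
Until the last paragraph of the proof we assume that
$\{1,\ldots,s\}=\Gamma$. For each $\sigma$ choose a point
$a_\sigma\in\Eb_\sigma$ and a smooth curve germ $L_\sigma\subset X$
transversal to $\D$ at $a_\sigma$.

\begin{lemma}\label{mono}
{\rm 1)} There is a germ $f_\sigma\in\cO^{\alpha_\sigma}$ such that the
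invariant function $f_\sigma^d$ has the divisor
$d\,(L_\sigma+\sum_\delta m_{\sigma\delta}E_\delta)$ on $X$. In
particular $\w v_\delta(f_\sigma)=d_\delta m_{\sigma\delta}$.

{\rm 2)} Each equivariant germ $f\ne0$ has the same character and the
same orders $\w v_\delta$, $\delta\in\Gamma$, as exactly one monomial
$F_\nn=\prod_\sigma f_\sigma^{n_\sigma}$, $\nn\in\Z_{\ge0}^\Gamma$.
\end{lemma}

\begin{proof}
1) By the Artin criterion the indicated divisor is that of a
holomorphic function on $X$. Locally on $X\setminus\D$ this function
has a holomorphic $d$-th root. The monodromy of the root is a
homomorphism $\pi_1(X\setminus\D)\to\C^*$, so it factors through $G$.
Hence the root is a single-valued equivariant function $f_\sigma$ on
$\w\cS\setminus\{0\}$. It extends to the origin by normality, and its
character is $\alpha_\sigma$ by (\ref{char}).

2) The function $f^d$ is invariant. Since $p$ is unramified over
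$X\setminus\D$, its divisor on $X$ is
$d\,(A+\sum_\delta(\w v_\delta(f)/d_\delta)E_\delta)$, where $A$ is an
effective integral divisor without exceptional components. Put
$n_\sigma=A\circ E_\sigma\ge0$. A principal divisor has zero
intersection number with each $E_\sigma$, whence
$\w v_\delta(f)=d_\delta\sum_\sigma n_\sigma m_{\sigma\delta}
=\w v_\delta(F_\nn)$. The characters agree by (\ref{char}), and $\nn$
is unique because the matrix $(m_{\sigma\delta})$ is invertible.
\end{proof}

Let $L'_\sigma$ be a transversal germ at another point of $\Eb_\sigma$.
By the Artin criterion, $L'_\sigma-L_\sigma$ is the divisor of a
meromorphic function $z_\sigma$ on $X$. On $E_\sigma$ this function has
a single simple pole, so it is an affine coordinate on
$E_\sigma\setminus\{a_\sigma\}$. On every other component it has no
poles and is therefore constant.

For $\nn\in\Z^\Gamma$, let $V(\nn)$ be the space of functions on
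$\D\setminus\{a_\sigma:\sigma\in\Gamma\}$ whose restriction to each
$E_\sigma$ is a polynomial in $z_\sigma$ of degree at most $n_\sigma$
(the zero polynomial if $n_\sigma<0$). For $I\subset\Gamma$, let
$V_I(\nn)\subset V(\nn)$ consist of the functions which vanish
identically on all $E_\sigma$ with $\sigma\in I$. Put
$$
b(\nn)=\sum_{I\subset\Gamma}(-1)^{|I|}\dim V_I(\nn).
$$

\begin{lemma}\label{restr}
Let $\nn\in\Z^\Gamma_{\ge0}$, and let $\alpha$ and $\vv$ be the
character and the vector of orders of $F_\nn$. Then
$c^\alpha(\vv)=b(\nn)$.
\end{lemma}

\begin{proof}
For $f\in\cO^\alpha$ the ratio $f/F_\nn$ is invariant. It is thus a
meromorphic function on $X$, of order
$(\w v_\sigma(f)-v_\sigma)/d_\sigma$ along $E_\sigma$. Since $\w\cS$ is
normal, this identifies $J^\alpha(\vv)$ with the space of all
meromorphic functions on $X$ whose divisor of poles is at most
$\sum n_\sigma L_\sigma$. Restriction to $\D$ gives a linear map
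$J^\alpha(\vv)\to V(\nn)$, under which the preimage of $V_I(\nn)$ is
$J^\alpha(\vv+\1_I)$.

This map is onto. Indeed, let $\varphi\in V(\nn)$ be given on
$E_\sigma$ by the polynomial $\varphi_\sigma$. The function
$$
\sum_{\sigma\in\Gamma}\varphi_\sigma(z_\sigma)
$$
on $X$ has only the permitted poles. On each component it differs from
$\varphi$ by a constant, and these constants coincide because $\D$ is
connected. Subtracting the constant we get an extension of $\varphi$.

Hence
$h^\alpha(\vv+\1_I)=h^\alpha(\vv)+\dim V(\nn)-\dim V_I(\nn)$. The first
two terms do not depend on $I$ and drop out of the alternating sum
(\ref{def}).
\end{proof}

\begin{lemma}\label{tree}
In independent variables $T_\sigma$, $\sigma\in\Gamma$, one has
$$
\sum_{\nn\in\Z^\Gamma}b(\nn)\,\TT^{\nn}=
\prod_{\sigma\in\Gamma}(1-T_\sigma)^{-\chi(\Eb_\sigma)}.
$$
\end{lemma}

\begin{proof}
The statement makes sense for any connected union of components in
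place of $\D$, and we use induction on their number. If $n_\sigma<0$
for some $\sigma$, then $V_I(\nn)=V_{I\cup\{\sigma\}}(\nn)$ for all
$I$, so $b(\nn)=0$. From now on let $\nn\ge0$. For one component
$b(n)=n+1$, and the sum equals $(1-T)^{-2}$, as required.

Otherwise let $E_\sigma$ be an end of the tree. It meets the union
$\D'$ of the other components at one point $q$, lying on a component
$E_\tau$. Primes will refer to $\D'$; in particular $\nn'$ is $\nn$
without the entry $n_\sigma$. For $I\subset\Gamma'$ one has
$$
\dim V_I(\nn)=\dim V'_I(\nn')+n_\sigma,\qquad
\dim V_{I\cup\{\sigma\}}(\nn)=\dim V'_I(\nn'-\1_\tau).
$$
The first equality holds because extending a function from $\D'$ to
$\D$ means choosing a polynomial of degree at most $n_\sigma$ with a
given value at $q$. For the second, $V_{I\cup\{\sigma\}}(\nn)$ is the
space of functions from $V'_I(\nn')$ which vanish at $q$. Division by
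$z_\tau-z_\tau(q)$ maps it isomorphically onto $V'_I(\nn'-\1_\tau)$.
Indeed, on each component of $\D'$ other than $E_\tau$ this is division
by a nonzero constant, since that component is joined to $E_\tau$
through a point different from $q$.

In the alternating sum over $I\subset\Gamma'$ the term $n_\sigma$ drops
out, and we get
$$
b(\nn)=b'(\nn')-b'(\nn'-\1_\tau).
$$
Thus adding $E_\sigma$ to $\D'$ multiplies the generating series by
$(1-T_\tau)/(1-T_\sigma)$. It multiplies the product by the same
factor, because $\chi(\Eb_\sigma)=1$ and $\Eb_\tau$ loses one point.
\end{proof}

If $J^\alpha(\vv+\1_i)=J^\alpha(\vv)$ for some $i$, the terms for $I$
and $I\cup\{i\}$ in (\ref{def}) cancel, and $c^\alpha(\vv)=0$.
Otherwise the finitely many proper subspaces $J^\alpha(\vv+\1_i)$ do
not cover $J^\alpha(\vv)$, so $\vv$ is the vector of orders of a
nonzero germ from $\cO^\alpha$. By Lemma~\ref{mono}, each monomial
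$\alpha\,\ut^{\vv}$ occurring in $P^G$ is therefore equal to
$\TT^{\nn}$ for a unique $\nn\ge0$, where
$T_\sigma=\alpha_\sigma\prod_it_i^{d_im_{\sigma i}}$. By
Lemma~\ref{restr} the coefficient of $\TT^{\nn}$ is $b(\nn)$ for every
$\nn\ge0$. Now Lemma~\ref{tree} gives (\ref{formula}) for the set of
all components.

To pass to a subset, it is enough to check that omitting a valuation
amounts to setting its variable equal to $1$ (cf.\ \cite{mmj, N08}).
Let hats refer to the filtration defined by
$\w v_1,\ldots,\w v_{s+1}$. Since
$\widehat h^\alpha(\vv,0)=h^\alpha(\vv)$ for $\vv\in\Z^s$, summing
(\ref{def}) over the last index gives
$$
\sum_{k=0}^{N-1}\widehat c^{\,\alpha}(\vv,k)=c^\alpha(\vv)+
\sum_{I\subset\{1,\ldots,s\}}(-1)^{|I|}\,\widehat h^\alpha(\vv+\1_I,N).
$$
By Lemma~\ref{mono} and the positivity of the $m_{\sigma\delta}$, there
is $\varepsilon>0$ such that
$\w v_i(f)\ge\varepsilon\,\w v_{s+1}(f)$ for all $i$ and all
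equivariant $f$. So, for fixed $\vv$ and large $N$, the number
$\widehat h^\alpha(\vv+\1_I,N)$ does not depend on $I$, and the last
sum vanishes.
\end{mainproof}

The formula of \cite{uac} for curves is a limit case of
Theorem~\ref{main}. That the divisorial formula for all resolutions
implies the one for curves was observed in \cite{N08}; we include the
argument for completeness. Let $C_1,\ldots,C_r$ be the branches of a
curve $(C,0)\subset(\cS,0)$, and let $\pi$ be an embedded resolution of
it. The strict transform $\overline C_j$ of $C_j$ meets $\D$
transversally at a point of some $\Eb_{\sigma(j)}$. Let $\Ec_\sigma$ be
$\Eb_\sigma$ without these points. For an equivariant germ $f$, let
$\w w_j(f)\le\infty$ be its order on the normalization of a branch of
$p^{-1}(C_j)$. The Poincar\'e series is again defined by (\ref{def}).

\begin{theorem}[\cite{uac}]\label{curves}
For the filtration defined by $\w w_1,\ldots,\w w_r$ one has
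$$
P^G(t_1,\ldots,t_r)=\prod_{\sigma\in\Gamma}
\Bigl(1-\alpha_\sigma\prod_{j=1}^r
t_j^{d_{\sigma(j)}m_{\sigma\sigma(j)}}\Bigr)^{-\chi(\Ec_\sigma)}.
$$
\end{theorem}

\begin{proof}
At the point $\overline C_j\cap\D$ choose the coordinates $(x,y)$ so
that $\overline C_j=\{y=0\}$. Then $\w w_j(f)={\rm ord}_uf(u,0)$. For
each $j$, blow up $N\ge1$ times in succession the point where the
strict transform of $C_j$ meets the exceptional divisor. The valuation
$\w v$ of the last component over this point is
${\rm ord}_uf(u,u^{Nd_{\sigma(j)}}y')$, where $y'=y/x^N$. Either it
equals $\w w_j(f)$, or both numbers are at least $N$. So the required
series agrees modulo $(t_1^N,\ldots,t_r^N)$ with the series of these
$r$ divisorial valuations.

Apply Theorem~\ref{main} to the new resolution. By Lemma~\ref{mono},
the monomial in each factor records the character and the orders of the
corresponding function $f_\sigma$. For an old component we take
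$L_\sigma$ disjoint from all $\overline C_j$ and keep the old
$f_\sigma$, which is $u^{d_{\sigma(j)}m_{\sigma\sigma(j)}}$ times a
unit in the coordinates above. The curve $\Eb_\sigma$ becomes
$\Ec_\sigma$, so we get the stated factor. The new components, except
the last ones, have $\chi(\Eb)=0$ and contribute nothing. For the last
component over $\overline C_j\cap\D$ we take the strict transform of
$C_j$ as the transversal germ. The resulting function has
$\w w_j=\infty$, so its factor is $1$ modulo $t_j^N$. Since $N$ is
arbitrary, the formula follows.
\end{proof}

\end{document}
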